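# A space–time Lee–Yang theorem for symmetric exclusion, and sharp fluctuation theorems with slow boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider symmetric exclusion with reservoirs on any finite weighted graph, started from a deterministic, product or stationary law. We prove that every linear statistic of the occupations and reservoir currents, at any number of times, satisfies the cumulant, Berry–Esseen and Cramér bounds of a sum of independent bounded variables, with absolute constants. For the one-dimensional process with boundary strength $n^{-\theta}$, $\theta\in\mathbb R$, we deduce a functional central limit theorem for the dynamical noise from arbitrary initial laws with a measurable profile. We also find the sharp rate of convergence to the Ornstein–Uhlenbeck limit. It is $n^{-\min(1/2,|\theta-1|)}$ for $\theta\ne1$ and $n^{-1/2}$ for $\theta=1$.

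## 1. Previous results

The exclusion process with slow boundary lives on $V_n=\{1,\dots,n-1\}$. Neighbouring sites exchange their occupations at rate $n^2$. At rate $n^{2-\theta}$, the occupation of site $1$ (respectively $n-1$) is replaced by a fresh Bernoulli($\alpha$) (respectively Bernoulli($\beta$)) variable. The fluctuation field is
$$Y^n_t(f)=n^{-1/2}\sum_x f(x/n)\big(\eta_t(x)-E\eta_t(x)\big).$$

**Limit theorems.** Gonçalves, Jara, Menezes and Neumann [GJMN] treat all $\theta\ge0$, following [LMO] for $\theta=0$ and [FGN] for $\theta=1$. They assume that the initial mean is within $O(1/n)$ of a $C^6$ profile. They also assume that the initial two-point correlations are $O(1/n)$, and $O(n^{\theta-2})$ at the boundary if $\theta<1$. They prove that $Y^n$ is tight and that its limit points have the form $Y_t(f)=Y_0(T_tf)+W_t(f)$, with $W$ Gaussian and uncorrelated with $Y_0$. Franceschini, Gonçalves, Jara and Salvador [FGJS] extend this to all real $\theta$ and to partial exclusion, under hypotheses of the same kind. These theorems give no rate.

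**Rates.** Gess and Konarovskyi consider the $d$-dimensional torus, product initial laws with a smooth profile, and smooth test functionals. They obtain the rate $n^{-\min(d/2,1)}$ at a fixed time [GK1]. On path space they obtain $n^{-\min(d/2,2)}$ against a modified Gaussian process [GK2].

**General graphs.** Borcea, Brändén and Liggett [BBL] proved that symmetric exclusion preserves the strong Rayleigh property. This gives normal approximation for a particle count or a current at one time [Li, VR], and for vectors of counts at one time [GLP, MS].

## 2. Results

### 2.1 Arbitrary graphs

Let $V$ be finite, and let $c_{xy}=c_{yx}\ge0$, $b_x\ge0$ and $\alpha_x\in[0,1]$. The occupations of $x$ and $y$ are exchanged at rate $c_{xy}$. At rate $b_x$, the occupation of $x$ is replaced by a fresh Bernoulli($\alpha_x$) variable. Let $J_t(x)$ be the net number of particles injected at $x$ up to time $t$.

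A *linear statistic* is a finite sum $F$ as below, and $L(F)$ is its size:
$$F=\text{const}+\sum_i\sum_x\big(f_i(x)\eta_{t_i}(x)+g_i(x)J_{t_i}(x)\big),\qquad L(F)=\sum_i\big(\|f_i\|_\infty+2\|g_i\|_\infty\big).$$
An initial law is *admissible* if it is a product law, or the limit as $t\to\infty$ of the law of $\eta_t$ started from a product law. This includes every deterministic configuration, and the stationary law when it is unique.

**Theorem 1.** For an admissible initial law and a linear statistic with complex coefficients and $L(F)<1/6$, we have $Ee^F\neq0$ and
$$\big|\log Ee^{F-EF}\big|\le14\,E|F-EF|^2 .$$
The logarithm is the branch that is holomorphic in the coefficients and vanishes at zero.

Let $d_c(X,X')=\sup_B|P(X\in B)-P(X'\in B)|$, with the supremum over convex Borel sets.

**Corollary 2.** Take an admissible initial law. Let $F$ be a real linear statistic with variance $\sigma^2$, and put $L=L(F)$. The constants $c,C$ below are absolute, and $C_d$ depends only on $d$.

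(a) The cumulants satisfy $|\kappa_k(F)|\le14\,k!\,(6L)^{k-2}\sigma^2$ for $k\ge2$.

(b) If $\sigma>0$, then
$$\sup_x|P(F-EF\le x\sigma)-\Phi(x)|\le CL/\sigma .$$
More generally, let $X=(X_1,\dots,X_d)$ be a centred vector of real linear statistics with identity covariance, and let $Z$ be standard Gaussian. Then $d_c(X,Z)\le C_d\sum_jL(X_j)$.

(c) If $x\ge0$ and $1+x\le c\sigma/L$, then
$$\left|\log\frac{P(F-EF\ge x\sigma)}{1-\Phi(x)}\right|\le C(1+x^3)\frac L\sigma .$$

### 2.2 Slow boundary

Fix $\theta\in\mathbb R$, $\alpha,\beta\in[0,1]$ and $T<\infty$. Let $A=-d^2/du^2$ on $[0,1]$, with the following boundary conditions:

- Dirichlet if $\theta<1$;
- $f'(0)=f(0)$ and $f'(1)=-f(1)$ if $\theta=1$;
- Neumann if $\theta>1$.

Let $T_t=e^{-tA}$, and let $(\lambda_k,e_k)_{k\ge1}$ be the increasing eigenvalues and orthonormal eigenfunctions of $A$. The test space $\mathcal S_\theta$ of [GJMN] consists of the functions with rapidly decreasing coefficients in this basis. The space $H^{-q}$ has norm $\|Y\|_{-q}^2=\sum_kk^{-2q}Y(e_k)^2$.

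We identify functions on $V_n$ with step functions, constant on the cells $I_x=[\frac{x-1}{n-1},\frac x{n-1})$. Continuous functions are restricted to $V_n$ by sampling at $x/n\in I_x$. Initial laws are *associated with* a measurable $\rho_0:[0,1]\to[0,1]$ if $\|\eta_0-\rho_0\|_{-1}\to0$ in probability. This is equivalent to the usual hypothesis of the hydrodynamic limit.

Put $\tau=1,\frac13,0$ for $\theta<1$, $\theta=1$, $\theta>1$ respectively, and
$$h_\tau(u)=\tfrac12+\tau(u-\tfrac12),\qquad\bar\rho=\alpha+(\beta-\alpha)h_\tau,\qquad\rho_t=\bar\rho+T_t(\rho_0-\bar\rho).$$
With $\chi(a)=a(1-a)$ and $m(a,b)=a+b-2ab$, let
$$\Gamma_r(f,g)=\int_0^12\chi(\rho_r)f'g'+\mathbf 1_{\theta=1}\big[m(\alpha,\rho_r(0))f(0)g(0)+m(\beta,\rho_r(1))f(1)g(1)\big].$$
Let $W$ be the centred Gaussian process with
$$EW_t(f)W_s(g)=\int_0^{s\wedge t}\Gamma_r(T_{t-r}f,T_{s-r}g)\,dr .$$
Its microscopic counterpart is $W^n_t=Y^n_t-E[Y^n_t\mid\eta_0]$. Finally, set
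$$\varepsilon_n=n^{-1}+n^{-|\theta-1|}\mathbf 1_{\theta\ne1},\qquad\delta_n=n^{-1/2}+\varepsilon_n .$$

**Theorem 3.** Take any initial laws associated with a measurable $\rho_0$.

(a) For every $q>1/2$, the conditional law of $W^n$ given $\eta_0$ converges weakly on $D([0,T],H^{-q})$, in probability, to the law of $W$.

(b) Let $K_n$ be the largest eigenvalue of the covariance matrix of $\eta_0$. For $f\in\mathcal S_\theta$,
$$E\sup_{t\le T}\big|Y^n_t(f)-Y^n_0(T_tf)-W^n_t(f)\big|^2\le C_fK_n\varepsilon_n^2\log^2n .$$

(c) Suppose $K_n\varepsilon_n^2\log^2n\to0$. Since $K_n\le n/4$, this is automatic if $\theta=1$ or $|\theta-1|>1/2$. If $Y_0^n$ is tight in $\mathcal S_\theta'$, then $Y^n$ is tight in $D([0,T],\mathcal S'_\theta)$, and every limit point satisfies
$$Y_t(f)=Y_0(T_tf)+W_t(f),\qquad W\text{ independent of }Y_0. \tag{1}$$
In particular, $Y^n$ then converges if and only if $Y^n_0$ does.

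For the rate, consider three kinds of initial law, each with a limiting covariance $\mathcal C$.

- **(D)** $\eta_0$ is deterministic and $\|\eta_0-\rho_0\|_{-1}=O(\delta_n)$. Here $\mathcal C=0$.
- **(P)** The law is product and $\|E\eta_0-\rho_0\|_{L^1}=O(\delta_n)$. Here $\mathcal C(f,g)=\int\chi(\rho_0)fg$.
- **(S)** The law is stationary. Here $\rho_0=\bar\rho$ and $\mathcal C=\mathcal C_\tau$, where
$$\mathcal C_\tau(f,g)=\int\chi\big(\alpha+(\beta-\alpha)h_\tau\big)fg-(\beta-\alpha)^2\tau\iint h_\tau(u\wedge v)\big(1-h_\tau(u\vee v)\big)f(u)g(v)\,du\,dv .$$

For $\theta\ge1$, this covariance differs from the expressions printed in the 2018 preprint of [GJMN]. Section 7 derives it from the exact two-point function.

**Theorem 4.** In each of these cases, define $Y$ by (1), with $Y_0$ centred Gaussian of covariance $\mathcal C$. Fix $t_1,\dots,t_d\in[0,T]$ and $f_1,\dots,f_d\in\mathcal S_\theta$. When $t_i=0$, it suffices that $f_i$ be Lipschitz. If $(Y_{t_i}(f_i))_i$ has nonsingular covariance, then
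$$d_c\big((Y^n_{t_i}(f_i))_i,\,(Y_{t_i}(f_i))_i\big)\le C\delta_n .$$
This rate is sharp for every $\theta$. In case (S) with $\alpha\ne\beta$, the Kolmogorov distance between $Y_0^n(1)$ and $Y_0(1)$ is at least $c\delta_n$ for large $n$.

### 2.3 What is new

The hypotheses of [GJMN] give $K_n=O(1)$, and hence tightness of $Y_0^n$. So Theorem 3 contains their non-equilibrium theorem. It removes all regularity of the profile and the boundary correlation hypothesis. It weakens or removes the bulk correlation hypothesis, and it replaces "uncorrelated" by "independent". The threshold $q>1/2$ is optimal, since in equilibrium at density $\rho$ one has $\operatorname{Var}W_t(e_k)\to\chi(\rho)$ for $t>0$.

To our knowledge, Theorem 4 is the first rate of convergence to the fluctuation limit for this model. Corollary 2 appears to be the first graph-independent, variance-normalised Berry–Esseen theorem for signed or multi-time statistics of exclusion.

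For example, on a torus or box of side $n$ in any dimension $d$, Corollary 2 puts nondegenerate finite-dimensional distributions of the field within $O(n^{-d/2})$ of the Gaussian law with the same covariance. On $V_n$ it applies to the current through any bond, for which $L\le4$ at all times. We do not obtain rates for general nonlinear functionals of the whole path, which [GK2] treats on the torus.

## 3. A zero-free region that follows the density

In this section $b\equiv0$. Let $P_t$ be the semigroup of the random walk with rates $c_{xy}$, and write $f\cdot\eta=\sum_xf(x)\eta(x)$. For a complex measure $\mu$ on $\{0,1\}^V$, put
$$p_\mu(w)=\sum_\eta\mu(\eta)\prod_x\big(1+w_x\eta(x)\big).$$
For $r,a>0$ and $\rho\in[0,1]^V$, with the convention $a/0=\infty$, let
$$U(r,a,\rho)=\bigcup_{x\in V}\Big\{w\in\mathbb C^V:\ |w_x|<r+\frac a{\rho(x)},\quad|w_y|<r\text{ for all }y\ne x\Big\}.$$
Call $\mu$ *$(r,a,\rho)$-good* if $p_\mu$ has no zero in $U(r,a,\rho)$.

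Partial symmetrisation is known to preserve zero-freeness on products of equal half-planes or discs [BBL, BB]. The new ingredient is the one larger coordinate, whose radius follows the density. It is what gives the true variance in Theorem 1.

**Lemma 5.** Let $\gamma\in[0,1]$, and let a superscript $xy$ denote exchange of the sites $x,y$. If $\mu$ is $(r,a,\rho)$-good, then $\mu'=(1-\gamma)\mu+\gamma\mu^{xy}$ is $(r,a,\rho')$-good, where $\rho'=(1-\gamma)\rho+\gamma\rho^{xy}$.

*Proof.* Fix $\omega\in\mathbb C$ with $s=|\omega|<r$. For $\ell\in[r,\infty]$, let
$$D(\ell)=\{R\in\mathbb C:\ 1+R(\zeta-\omega)\ne0\text{ whenever }|\zeta|<\ell\}.$$
This is the image of $\{|\zeta|\ge\ell\}\cup\{\infty\}$ under $\zeta\mapsto1/(\omega-\zeta)$. Up to a rotation independent of $\ell$, it is the closed disc whose diameter is the real interval
$$\Big[-\frac1{\ell-s},\ \frac1{\ell+s}\Big].$$
Write $\ell(v)=r+a/v$. Both functions
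$$\frac1{\ell(v)\pm s}=\frac v{a+(r\pm s)v}$$
are concave in $v\ge0$. A Minkowski combination of discs centred on the real axis is the disc on the corresponding combination of their real diameters. Hence
$$(1-\gamma)D(\ell(v_1))+\gamma D(\ell(v_2))\subset D\big(\ell((1-\gamma)v_1+\gamma v_2)\big). \tag{2}$$

Now take $w\in U(r,a,\rho')$, and let $z$ be its distinguished coordinate. By symmetry assume $z\neq y$, and take $\omega=w_y$. Freeze all coordinates other than $x,y$, and write $p_\mu=Q(w_x,w_y)$. By hypothesis $Q(\omega,\omega)\ne0$. As $Q$ is affine in each variable,
$$Q(\zeta,\omega)=Q(\omega,\omega)\big(1+R_1(\zeta-\omega)\big),\qquad Q(\omega,\zeta)=Q(\omega,\omega)\big(1+R_2(\zeta-\omega)\big)$$
for some $R_1,R_2$. With $R=(1-\gamma)R_1+\gamma R_2$, we have
$$p_{\mu'}(w)=Q(\omega,\omega)\big(1+R(w_x-\omega)\big).$$

If $z\ne x$, then $R_1,R_2\in D(r)$. So $R\in D(r)$ by convexity, while $|w_x|<r$.

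If $z=x$, then $R_1\in D(\ell(\rho(x)))$ and $R_2\in D(\ell(\rho(y)))$. So $R\in D(\ell(\rho'(x)))$ by (2), while $|w_x|<\ell(\rho'(x))$.

In both cases $p_{\mu'}(w)\ne0$. ∎

**Lemma 6.**

(i) The product law with mean $\rho$ is $(\frac12,\frac12,\rho)$-good.

(ii) If $\mu$ is $(r,a,\rho)$-good, its evolution for time $t$ is $(r,a,P_t\rho)$-good.

(iii) If $\mu$ is $(r,a,\rho)$-good and $\|g\|_\infty\le\epsilon<\log(1+r)$, then $e^{g\cdot\eta}\mu$ is $(e^{-\epsilon}(1+r)-1,\ e^{-\epsilon}a,\ \rho)$-good.

*Proof.* (i) The polynomial is $\prod_x(1+\rho(x)w_x)$, and $\rho(x)|w_x|<1$ on $U(\frac12,\frac12,\rho)$.

(ii) Running a single edge for time $t$ is the operation in Lemma 5, with $\gamma=(1-e^{-2c_{xy}t})/2$. By the Lie–Trotter formula, the evolved measure $\mu_t$ is a limit of $(r,a,\rho^{(j)})$-good measures, with $\rho^{(j)}\to P_t\rho$.

Every point of $U(r,a,P_t\rho)$ has a neighbourhood contained in $U(r,a,\rho^{(j)})$ for all large $j$. By Hurwitz's theorem, $p_{\mu_t}$ either has no zero in $U(r,a,P_t\rho)$ or vanishes identically. The latter is impossible, since $p_{\mu_t}(0)=p_\mu(0)\ne0$.

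(iii) The new polynomial is $p_\mu(w')$, where $w'_x=e^{g(x)}(1+w_x)-1$. It suffices to note that $1+|w'_x|\le e^\epsilon(1+|w_x|)$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

We first recall a standard identity. Let $\rho_t=E\eta_t$, and let $\varphi_t(x,y)=\operatorname{Cov}(\eta_t(x),\eta_t(y))$ for $x\ne y$. Applying the generator to $\eta(x)$ and $\eta(x)\eta(y)$ gives
$$\partial_t\varphi_t(x,y)=\mathcal A\varphi_t(x,y)-c_{xy}\big(\rho_t(x)-\rho_t(y)\big)^2. \tag{3}$$
Here $\mathcal A$ generates two exclusion particles, killed at rate $b_x+b_y$. In particular, $\varphi_t\le0$ for product initial laws.

### Proof of Theorem 1

Assume first that $b\equiv0$ and that the initial law is product. Let $T=\max_it_i$, and let $\mathcal F_s$ be the natural filtration. Consider the martingale
$$M_s=E[F\mid\mathcal F_s]-EF=\text{const}+\sum_{t_i\le s}f_i\cdot\eta_{t_i}+u_s\cdot\eta_s,\qquad u_s=\sum_{t_i>s}P_{t_i-s}f_i .$$
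Since $P_t$ contracts the supremum norm, $L(M_s)<1/6<\log(6/5)$.

**Step 1: the tilted measure.** Up to a nonzero constant, $\mu_s(\eta)=E[e^{M_s};\eta_s=\eta]$ is obtained from the product law by alternating the operations (ii) and (iii) of Lemma 6. It is therefore $(r,a,\rho_s)$-good, with $r=\frac14$ and $a=\frac5{12}$. In particular $Z_s=Ee^{M_s}=p_{\mu_s}(0)\ne0$. Write $\langle G\rangle_s=\mu_s(G)/Z_s$.

**Step 2: comparison with the untilted law.** For $x\ne y$, the polynomial
$$Q(\zeta,\omega)=1+\langle\eta(x)\rangle_s\zeta+\langle\eta(y)\rangle_s\omega+\langle\eta(x)\eta(y)\rangle_s\zeta\omega$$
has no zero with $|\zeta|<a/\rho_s(x)$ and $|\omega|<r$. Take $0<\ell<a/\rho_s(x)$. The polynomials $Q(\ell z,0)$ and $Q(\ell z,rz)$ have constant term $1$ and no zero in $|z|<1$. Their leading coefficients therefore have modulus at most $1$. Letting $\ell\uparrow a/\rho_s(x)$ gives
$$|\langle\eta(x)\rangle_s|\le\frac{\rho_s(x)}a,\qquad|\langle\eta(x)\eta(y)\rangle_s|\le\frac{\rho_s(x)}{ar}.$$
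Hence $|\langle\eta(x)(1-\eta(y))\rangle_s|\le12\rho_s(x)$.

The process $1-\eta$ is also an exclusion process with a product initial law, and $M_s$ is a linear statistic of it with the same size. So the same quantity is also at most $12(1-\rho_s(y))$.

For $v,v'\in[0,1]$ we have $\min(v+v',2-v-v')\le2(v+v'-2vv')$. Indeed, if $v+v'\le1$ then $4vv'\le v+v'$, and the other case is symmetric. Together with $\varphi_s\le0$, this gives
$$|\langle\eta(x)(1-\eta(y))\rangle_s|+|\langle\eta(y)(1-\eta(x))\rangle_s|\le24\,E\big(\eta_s(x)-\eta_s(y)\big)^2. \tag{4}$$

**Step 3: integration in time.** Let $\psi(z)=e^z-1-z$, so that $|\psi(z)|\le0.57|z|^2$ for $|z|\le1/3$. The martingale $M$ jumps by $u_s(y)-u_s(x)$ when a particle moves from $x$ to $y$, and it has no other jumps. By Dynkin's formula, $Z_s$ is continuous and, for $s\notin\{t_i\}$,
$$\frac{Z_s'}{Z_s}=\sum_{(x,y)}c_{xy}\,\langle\eta(x)(1-\eta(y))\rangle_s\,\psi\big(u_s(y)-u_s(x)\big),$$
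where the sum is over ordered pairs. By (4),
$$\int_0^T\Big|\frac{Z'_s}{Z_s}\Big|\,ds\le14\int_0^T\sum_{\{x,y\}}c_{xy}\,E\big(\eta_s(x)-\eta_s(y)\big)^2\,|u_s(y)-u_s(x)|^2\,ds=14\big(E|M_T|^2-E|M_0|^2\big).$$

The variable $M_0$ is a sum of independent centred variables $\xi_x$ with $|\xi_x|\le1/6$. Since $Ee^{\xi_x}=1+E\psi(\xi_x)$, principal logarithms satisfy $|\log Ee^{\xi_x}|\le2E|\xi_x|^2$.

The expression
$$\sum_x\log Ee^{\xi_x}+\int_0^T\frac{Z_s'}{Z_s}\,ds$$
is a logarithm of $Z_T$. It is holomorphic in the coefficients, vanishes at zero, and has modulus at most $14E|M_T|^2$. This proves the theorem in the present case.

**Step 4: reservoirs and limiting laws.** Replace the reservoir at each $x$ by $j$ new sites. Join each of them to $x$ with rate $b_x/j$, and give them independent Bernoulli($\alpha_x$) initial values. Replace $J_t(x)$ by the sum of $\eta_0-\eta_t$ over these sites. This defines a statistic $F_j$ of a closed system, with $L(F_j)\le L(F)$.

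With probability tending to $1$ as $j\to\infty$, no new site is used twice before time $T$. On that event $F_j=F$ under the natural coupling. Also $|F_j|\le C(1+\mathcal N)$, where $\mathcal N$ is Poisson with mean $T\sum_xb_x$ and $C$ does not depend on $j$. So means, variances and Laplace transforms converge. The logarithms are holomorphic and locally uniformly bounded, and Montel's theorem passes the conclusion to the limit.

The same argument applies to $F$ evaluated on the process shifted by time $t$, with currents counted from time $t$. The size is unchanged. Letting $t\to\infty$ covers every admissible law. ∎

### Proof of Corollary 2

Passing from zero-freeness to normal approximation is classical; see [LPRS, DJS].

(a) Apply Cauchy's estimate to $\log Ee^{z(F-EF)}$ on $|z|<1/(6L)$.

(b) Put $\Lambda=\sum_jL(X_j)$, which we may assume small. For $\xi\in\mathbb C^d$ with $|\xi|<1/(6\Lambda)$, the function $H(\xi)=\log Ee^{i\xi\cdot X}$ satisfies $|H(\xi)|\le14|\xi|^2$. The Schwarz lemma on complex lines gives
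$$|H(\xi)+\xi\cdot\xi/2|\le87\Lambda|\xi|^3 .$$
Thus, for a small $c>0$, on the set $|\operatorname{Im}\xi|\le1$, $|\operatorname{Re}\xi|\le2c/\Lambda$,
$$|e^{H(\xi)}-e^{-\xi\cdot\xi/2}|\le C\Lambda(1+|\xi|)^3e^{-|\operatorname{Re}\xi|^2/4}.$$
By Cauchy's estimate, all derivatives of order at most $d$ of this difference are bounded by $C_d\Lambda e^{-|\xi|^2/8}$ for real $|\xi|\le c/\Lambda$.

Let $\Xi$ be an independent vector whose characteristic function is smooth and supported in the unit ball. Put $h=\Lambda/c$. The difference of the densities of $X+h\Xi$ and $Z+h\Xi$ has a Fourier transform with Sobolev $H^d$ norm at most $C_d\Lambda$. By Plancherel and Cauchy–Schwarz, that difference has $L^1$ norm at most $C_d\Lambda$. Now use the smoothing inequality for convex sets [BR, §§3, 11]:
$$d_c(X,Z)\le2\,d_c(X+h\Xi,Z+h\Xi)+C_{d,\Xi}\,h .$$

(c) We use [DJS, Theorem 2.1]. It states that if a standardised variable $X$ has $|\kappa_k|\le(k-2)!/\Delta^{k-2}$ for all $k\ge3$, then for $0\le x\le c\Delta$,
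$$P(X\ge x)=(1-\Phi(x))\,e^{O(x^3/\Delta)}\big(1+O((1+x)/\Delta)\big),$$
with absolute constants. By (a), it applies with $\Delta$ a constant multiple of $\sigma/L$. ∎

Applying Theorem 1 to $\pm F/(7L+\sigma)$ also gives
$$\|F-EF\|_{L^p}\le C_p(\sigma+L). \tag{5}$$

## 5. Covariances for the slow-boundary model

From now on $n$ is large. Constants may depend on $\theta$, $T$ and fixed test functions. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2[0,1]$. Let
$$A_nf(x)=n^2\sum_{y\in V_n,\,|y-x|=1}\big(f(x)-f(y)\big)+n^{2-\theta}\mathbf 1_{x\in\{1,n-1\}}f(x).$$
Put $P^n_t=e^{-tA_n}$ and $\nabla_nf(x)=n(f(x+1)-f(x))$. Let $(\lambda^n_k,e^n_k)$ be the increasing eigenvalues and orthonormal eigenfunctions of $A_n$.

Direct substitution shows that the stationary mean is
$$\bar\rho^n(x)=\alpha+(\beta-\alpha)h_{\tau_n}(x/n),\qquad\tau_n=\frac n{2n^\theta+n-2}=\tau+O(\varepsilon_n).$$
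Moreover $E[\eta_t\mid\eta_0]=\bar\rho^n+P_t^n(\eta_0-\bar\rho^n)$. Therefore
$$Y^n_t(f)=Y^n_0(P^n_tf)+W^n_t(f). \tag{6}$$

The continuum eigenfunctions are
$$e_k(u)\propto\cos\big(\omega_k(u-\tfrac12)+(k-1)\tfrac\pi2\big),\qquad\lambda_k=\omega_k^2,\qquad\omega_k-2\vartheta(\omega_k)=(k-1)\pi. \tag{7}$$
Here $\vartheta(\omega)=\pi/2$, $\operatorname{arccot}\omega$, $0$ for $\theta<1$, $\theta=1$, $\theta>1$ respectively. Thus $(k-1)\pi\le\omega_k\le k\pi$. The cosine in (7) has norm at least $1/2$, so $\|e_k^{(j)}\|_\infty\le2(\pi k)^j$.

For $0<t\le T$ we have $\sum_kk^2e^{-2\lambda_kt}\le Ct^{-3/2}$. By Cauchy–Schwarz,
$$\|T_tg\|_\infty\le Ct^{-3/4}\|g\|_{-1},\qquad\|(T_tg)'\|_\infty\le Ct^{-3/4}\|g\|_2. \tag{8}$$

**Lemma 7.** For a small $c>0$ and all $k\le N:=\lfloor c/\varepsilon_n\rfloor$,
$$4(k-1)^2\le\lambda_k^n\le Ck^2,\qquad|\lambda^n_k-\lambda_k|\le Ck^3\varepsilon_n,\qquad\|e^n_k-e_k\|_\infty\le Ck\varepsilon_n,$$
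and $|\nabla_ne^n_k(x)-e_k'(u)|\le Ck^2\varepsilon_n$ for $u\in I_x\cup I_{x+1}$. If $\theta<1$, then also $|e^n_k(1)|=|e^n_k(n-1)|\le Ckn^{\theta-1}$.

*Proof.* Take $0<\omega\le\pi n/2$. The equation $A_nv=4n^2\sin^2(\omega/2n)\,v$ at site $1$ is the bulk equation together with the boundary condition
$$v(1)-v(0)=n^{-\theta}v(1). \tag{9}$$
The bulk solutions satisfying (9) are the multiples of $\cos(\omega(x-\frac12)/n-\vartheta_n(\omega))$, where
$$\vartheta_n(\omega)=\operatorname{arccot}\big((2n^\theta-1)\tan(\omega/2n)\big)\in(0,\pi).$$
By reflection, the right boundary condition holds exactly when
$$\Psi_n(\omega):=(1-1/n)\omega-2\vartheta_n(\omega)\in\pi\mathbb Z .$$
Since $2n^\theta-1>-1$, we have $\vartheta_n'\le1/n$. So $\Psi_n$ increases strictly from $\Psi_n(0+)=-\pi$.

For $k\le n/4$, the $k$th eigenvalue therefore corresponds to the solution of $\Psi_n(\omega^n_k)=(k-1)\pi$. It satisfies $(k-1)\pi\le\omega_k^n\le Ck$. Its eigenvector is the sampled cosine in (7), with $\omega_k^n$ in place of $\omega_k$.

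The formula for $\vartheta_n$ gives
$$|\vartheta_n(\omega)-\vartheta(\omega)|\le\begin{cases}C\varepsilon_n\omega,&\theta<1,\\ C(1+\omega)/n,&\theta=1,\\ C\varepsilon_n/\omega,&\theta>1.\end{cases}$$
As $\omega-2\vartheta(\omega)$ has derivative at least $1$, we get $|\omega^n_k-\omega_k|\le Ck\varepsilon_n$, except when $\theta>1$ and $k=1$.

In that exceptional case, $\Psi_n(\omega^n_1)=0$ gives $(\omega_1^n)^2\le C\varepsilon_n$. Hence $\cos(\omega_1^n(u-\frac12))$ is within $C\varepsilon_n$ of $e_1=1$ in $C^1$.

The first estimates follow by sampling and normalising the cosines. For small $c$, their norms stay bounded below. The last estimate follows from (9). ∎

For the rest of this section $\eta_0$ is deterministic and $\rho^n_t=E\eta_t$. Let $\rho_0$ be any measurable profile and put $D_n=\|\eta_0-\rho_0\|_{-1}$. The constants do not depend on $\eta_0$ or $\rho_0$.

**Lemma 8.** For $0<t\le T$,
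$$\|\rho^n_t-\rho_t\|_2\le C(\delta_n+D_n)\,t^{-3/4}.$$
If $\theta=1$, the same bound holds in supremum norm.

*Proof.* For a function $g$ on $V_n$, the modes $k\le N$ contribute to $(P^n_t-T_t)g$ the sum
$$\sum_{k\le N}\Big[(e^{-\lambda^n_kt}-e^{-\lambda_kt})\langle g,e^n_k\rangle e^n_k+e^{-\lambda_kt}\langle g,e^n_k-e_k\rangle e^n_k+e^{-\lambda_kt}\langle g,e_k\rangle(e^n_k-e_k)\Big].$$
The first multiplier is at most $Ctk^3\varepsilon_ne^{-4(k-1)^2t}\le C\varepsilon_nt^{-1/2}$. Each of the other two sums has norm at most $C\varepsilon_n(\sum_kk^2e^{-2\lambda_kt})^{1/2}\|g\|_2$. The modes $k>N$ contribute at most $2e^{-4(N-1)^2t}\|g\|_2\le C\varepsilon_nt^{-1/2}\|g\|_2$. Hence
$$\|(P^n_t-T_t)g\|_2\le C\varepsilon_nt^{-3/4}\|g\|_2 .$$
The function $P^n_tg$ is constant on each cell. So (8) bounds the supremum norm of $(P^n_t-T_t)g$ by $C\sqrt n\,\varepsilon_nt^{-3/4}\|g\|_2$. For $\theta=1$ we have $\sqrt n\,\varepsilon_n=n^{-1/2}$.

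Finally, apply these bounds and (8) to
$$\rho^n_t-\rho_t=(1-T_t)(\bar\rho^n-\bar\rho)+(P^n_t-T_t)(\eta_0-\bar\rho^n)+T_t(\eta_0-\rho_0).\qquad∎$$

**Lemma 9.** We have
$$\int_0^T\sum_x(\nabla_n\rho^n_t(x))^2\,dt\le Cn,\qquad\int_0^T\sum_x|\varphi_t(x,x+1)|\,dt\le C .$$

*Proof.* The function $v_t=\rho^n_t-\bar\rho^n$ satisfies $\frac d{dt}\sum v_t^2\le-2\sum(\nabla_nv_t)^2$, and $\nabla_n\bar\rho^n$ is bounded. This gives the first bound.

For the second we use a quadratic test function, as in [GJMN, §6]. Consider two exclusion particles $x<y$ without killing, and let $\mathcal D=\{y=x+1\}$. Their generator sends the function
$$x(x-1)+(n-y)(n-y-1)\in[0,n^2]$$
to $n^2(4-2(n-1)\mathbf 1_{\mathcal D})$. By Dynkin's formula, the expected time in $\mathcal D$ up to time $T$ is at most $(4T+1)/(2n-2)$, from any starting point.

Apply Duhamel's formula to (3), with $\varphi_0=0$. The killed two-particle kernel is symmetric and is dominated by the unkilled one. Therefore
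$$\int_0^T\sum_x|\varphi_t(x,x+1)|\,dt\le\frac{4T+1}{2n-2}\int_0^T\sum_x(\nabla_n\rho^n_s(x))^2\,ds\le C.\qquad∎$$

The process $r\mapsto W^n_r(P^n_{t-r}f)$ is a martingale on $[0,t]$. Computing brackets gives
$$EW^n_t(f)W^n_s(g)=\int_0^{s\wedge t}\Gamma^n_r(P^n_{t-r}f,P^n_{s-r}g)\,dr, \tag{10}$$
where, for functions on $V_n$,
$$\begin{aligned}\Gamma^n_r(f,g)={}&\frac1n\sum_{x=1}^{n-2}E\big(\eta_r(x)-\eta_r(x+1)\big)^2\,\nabla_nf(x)\nabla_ng(x)\\&+n^{1-\theta}\big[m(\alpha,\rho^n_r(1))(fg)(1)+m(\beta,\rho^n_r(n-1))(fg)(n-1)\big].\end{aligned}$$
Since $\Gamma^n_r(g,g)\le\langle g,A_ng\rangle$,
$$\operatorname{Var}W^n_t(g)\le\tfrac12\|g\|_2^2. \tag{11}$$
The same bound holds for $W$. For $s\le t$, conditioning on $\mathcal F_s$ gives
$$\begin{aligned}\operatorname{Var}\big(W^n_t(g)-W^n_s(g)\big)&\le\tfrac12\|g-P^n_{t-s}g\|_2^2+\tfrac12\big(\|g\|_2^2-\|P^n_{t-s}g\|_2^2\big)\\&=\langle g,g-P^n_{t-s}g\rangle\le\min\big(\|g\|_2^2,\ (t-s)\langle g,A_ng\rangle\big).\end{aligned} \tag{12}$$

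**Proposition 10.** For $f,g\in\mathcal S_\theta$ and $s,t\le T$,
$$|EW^n_t(f)W^n_s(g)-EW_t(f)W_s(g)|\le C(\delta_n+D_n).$$

*Proof.* It suffices to prove the bound $C(kl)^4(\delta_n+D_n)$ for $f=e_k$ and $g=e_l$. If $\max(k,l)>N$, it follows from (11).

Otherwise, (11) and Lemma 7 let us replace $e_k,e_l$ by $e^n_k,e^n_l$ in the discrete covariance. Then (10) becomes
$$\int_0^{s\wedge t}e^{-\lambda^n_k(t-r)-\lambda^n_l(s-r)}\,\Gamma^n_r(e^n_k,e^n_l)\,dr .$$
Since $|\Gamma^n_r(e^n_k,e^n_l)|\le Ckl$, replacing the eigenvalues by $\lambda_k,\lambda_l$ costs at most $C(kl)^4\varepsilon_n$. It remains to show that
$$\int_0^T|\Gamma^n_r(e^n_k,e^n_l)-\Gamma_r(e_k,e_l)|\,dr\le C(kl)^2(\delta_n+D_n).$$

For the bulk term, write
$$E\big(\eta_r(x)-\eta_r(x+1)\big)^2=\chi(\rho^n_r(x))+\chi(\rho^n_r(x+1))+n^{-2}(\nabla_n\rho_r^n(x))^2-2\varphi_r(x,x+1).$$
By Lemma 9, the last two terms contribute $O(kl/n)$ after integration in $r$. By Lemma 7, the first two contribute $\int2\chi(\rho^n_r)e_k'e_l'+O(k^2l^2\varepsilon_n)$. Lemma 8 lets us replace $\rho^n_r$ by $\rho_r$, because $r^{-3/4}$ is integrable.

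The boundary terms are $O(n^{1-\theta})$ if $\theta>1$. They are $O(kl\,n^{\theta-1})$ if $\theta<1$, by Lemma 7. If $\theta=1$, they match those of $\Gamma_r$ within the required error, by Lemma 7 and the supremum bound in Lemma 8. ∎

## 6. Proof of Theorem 3

**(a)** First let $\eta_0$ be deterministic, with $D_n\to0$. Any fixed linear combination of variables $W^n_t(f)$ has bounded variance and size $O(n^{-1/2})$. By Corollary 2(a), its cumulants of order at least $3$ tend to zero. With Proposition 10, this gives convergence of finite-dimensional distributions.

For tightness, let $g_k$ be the restriction of $e_k$ to $V_n$, with its two boundary values set to zero if $\theta<1$. Then
$$\|g_k\|_\infty\le2,\qquad\langle g_k,A_ng_k\rangle\le Ck^2,\qquad|W^n_t(g_k)-W^n_t(e_k)|\le4n^{-1/2}.$$
By (5), (11) and (12), we have $\|W_t^n(g_k)\|_{L^p}\le C_p$ and
$$\|W^n_t(g_k)-W^n_s(g_k)\|_{L^p}\le C_p\big(\min(1,k^2|t-s|)^{1/2}+n^{-1/2}\big). \tag{13}$$

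Let $\nu=7+2|\theta|$. Define $\widetilde W^n_t(e_k)$ by linear interpolation of $W^n_t(g_k)$ on the time grid $n^{-\nu}\mathbb Z_+$.

The total jump rate is at most $3n^{3+|\theta|}$. So, with probability $1-O(1/n)$, no grid interval meeting $[0,T]$ contains two jumps. The same rate bound gives $\sum_x|\rho^n_t(x)-\rho^n_s(x)|\le2$ within each grid interval. Hence, on this event,
$$\sup_k\sup_{t\le T}|W^n_t(e_k)-\widetilde W^n_t(e_k)|\le Cn^{-1/2}.$$
As $q>1/2$, it suffices to prove that $\widetilde W^n$ is tight in $C([0,T],H^{-q})$.

Distinct grid times satisfy $n^{-1/2}\le|t-s|^{1/(2\nu)}$. So (13) and interpolation give, for all $s,t$,
$$\|\widetilde W^n_t(e_k)-\widetilde W^n_s(e_k)\|_{L^p}\le C_p(k^2|t-s|)^{1/(2\nu)} .$$
For $p>2\nu$, Kolmogorov's criterion shows that each coordinate is tight. It also bounds the $p$th moment of the supremum over any interval of length $k^{-2}$ by a constant. Covering $[0,T]$ by $O(k^2)$ such intervals yields
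$$E\sup_{t\le T}|\widetilde W^n_t(e_k)|^2\le C_pk^{4/p}.$$
Choose $p$ with $2q-4/p>1$. The high modes are then uniformly small in $C([0,T],H^{-q})$, and tightness follows.

For random initial data, choose $a_n\to0$ with $P(\|\eta_0-\rho_0\|_{-1}\le a_n)\to1$. We have proved convergence along every deterministic sequence in these sets. Thus, for bounded continuous $G$, $E[G(W^n)\mid\eta_0]\to EG(W)$ uniformly on them. This proves (a).

**(b)** We have $\|Y_0^n(g)\|_{L^2}\le\sqrt{K_n}\,\|g\|_2$. Also $\|A_nP^n_t\|_{2\to2}\le\min(\|A_n\|,1/t)$, and $\|A_n\|$ is at most a power of $n$. Integrating the time derivative gives
$$\Big\|\sup_{t\le T}|Y^n_0(P^n_tg)|\Big\|_{L^2}\le C\sqrt{K_n}\,(\log n)\,\|g\|_2. \tag{14}$$
For $k\le N$, write on $V_n$
$$P^n_te_k-T_te_k=P^n_t(e_k-e^n_k)+e^{-\lambda^n_kt}(e^n_k-e_k)+(e^{-\lambda^n_kt}-e^{-\lambda_kt})e_k. \tag{15}$$
Lemma 7 and (14) give
$$\Big\|\sup_{t\le T}|Y^n_0(P^n_te_k-T_te_k)|\Big\|_{L^2}\le Ck^3\varepsilon_n\sqrt{K_n}\log n .$$
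For $k>N$, the same bound follows by estimating the two terms separately. Sum against the coefficients of $f$ and use (6).

**(c)** Compact subsets of $\mathcal S_\theta'$ are equicontinuous. So the paths $t\mapsto Y(T_tf)$, for $Y$ in such a set, are uniformly bounded and uniformly Lipschitz. With (a) and (b), this makes $Y^n(f)$ tight for every $f\in\mathcal S_\theta$.

By Mitoma's theorem [Mi], tightness of all these real projections implies tightness in $D([0,T],\mathcal S'_\theta)$. If $Y^n_0$ converges along a subsequence, (a) gives joint convergence of $(Y_0^n,W^n)$ to an independent pair. Then (b) gives (1). ∎

## 7. Proof of Theorem 4

**The initial covariance.** For $x<y$, the stationary two-point function is
$$\varphi(x,y)=-(\beta-\alpha)^2\,\frac{h_{\tau_n}(x/n)\big(1-h_{\tau_n}(y/n)\big)}{2n^\theta+n-3}.$$
This formula is recorded in [GJMN], and it holds for every real $\theta$. Indeed, $\mathcal A$ sends $(x+n^\theta-1)(n-y+n^\theta-1)$ to $-n^2(2n^\theta+n-3)\mathbf 1_{y=x+1}$. So $\varphi$ solves the stationary form of (3), and $\mathcal A$ is invertible because of the killing.

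In case (S), Riemann sums therefore give, for Lipschitz $f,g$,
$$EY^n_0(f)Y^n_0(g)=\mathcal C_{\tau_n}(f,g)+O(1/n). \tag{16}$$
Hence, in all three cases, $K_n=O(1)$ and $EY^n_0(f)Y^n_0(g)=\mathcal C(f,g)+O(\delta_n)$. Also $E\|\eta_0-E\eta_0\|_{-1}^2\le CK_n/n$ and $\|\cdot\|_{-1}\le C\|\cdot\|_{L^1}$. It follows that $E\|\eta_0-\rho_0\|_{-1}=O(\delta_n)$.

**Upper bound.** The semigroup $P^n_t$ contracts the supremum norm. So (15) gives $\|P^n_tf-T_tf\|_\infty\le C\varepsilon_n$ for $f\in\mathcal S_\theta$.

The process $W^n$ is uncorrelated with every function of $\eta_0$. Use (6), apply Proposition 10 conditionally on $\eta_0$, and average. The covariance matrix $\Sigma_n$ of $(Y^n_{t_i}(f_i))_i$ is then within $O(\delta_n)$ of the limiting matrix $\Sigma$.

All three initial laws are admissible. After multiplication by $\Sigma_n^{-1/2}$, the coordinates of our vector have size $O(n^{-1/2})$. By Corollary 2(b), the original vector is within $Cn^{-1/2}$ of $N(0,\Sigma_n)$ in convex distance. Since $\Sigma$ is nonsingular, $N(0,\Sigma_n)$ is within $C\delta_n$ of $N(0,\Sigma)$ in total variation. This proves the upper bound.

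**Lower bound.** Take case (S) with $\alpha\ne\beta$. Direct integration gives
$$\mathcal C_\tau(1,1)=\chi\Big(\frac{\alpha+\beta}2\Big)-\frac{(\beta-\alpha)^2}{12}\,\tau(3-\tau).$$
For $\tau\in[0,1]$ this is positive, because $(\beta-\alpha)^2\le4\chi(\frac{\alpha+\beta}2)$. Its derivative in $\tau$ does not vanish there.

The variable $Y^n_0(1)$ has bounded variance and takes values in a translate of $n^{-1/2}\mathbb Z$. By Chebyshev's inequality it has an atom of mass at least $cn^{-1/2}$. Its Kolmogorov distance to any continuous law is therefore at least $cn^{-1/2}/2$. This settles $\theta=1$ and $|\theta-1|\ge1/2$.

If $0<|\theta-1|<1/2$, then $|\tau_n-\tau|\asymp n^{-|\theta-1|}$. By (16), the variances of $Y^n_0(1)$ and $Y_0(1)$ differ by exactly this order. So do the corresponding centred Gaussian laws, in Kolmogorov distance. The $O(n^{-1/2})$ error from Corollary 2(b) is of smaller order, and the lower bound follows. ∎
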